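\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\Rand}{\textnormal{\textsc{Rand}}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Randomized Auctions in an Auto-bidding Setting:\\ A Short Proof that They Improve on VCG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second-price (VCG) auction has price of anarchy (PoA) 2 when its participants are auto-bidders. Mehta showed that for two bidders a randomized truthful auction lowers this to about 1.896. His proof sorts the queries into four classes and solves a factor-revealing linear program. We prove the theorem in a few lines, without the classes or the linear program. The idea is to ask which bidder has the larger bid multiplier, and to keep track of that bidder's payments only. The argument covers all parameters of the auction, and a different choice of parameters gives a PoA of about 1.839. We also give a short proof of the companion result that no anonymous truthful auction beats 2 as the number of bidders grows.
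\end{abstract}

\section{Introduction}
An auto-bidder buys ad slots for an advertiser, maximizing the value it obtains while keeping its spend within a target proportion of that value. When all advertisers use such agents, an auction that picks the highest bid need not pick the highest value. Aggarwal, Badanidiyuru and Mehta~\cite{ABM19} showed that the second-price auction retains half of the optimal welfare at equilibrium, and may retain no more even with two bidders.

Mehta~\cite{Meh22} found that randomization helps. His two-bidder auction $\Rand(\alpha,p)$ lets the lower bid win with probability $p$ whenever the bids are within a factor $\alpha$ of each other. The analysis computes allocation and spend in four ranges of the bid ratio, combines these in a linear program, and verifies a dual solution through a quadratic and a cubic inequality. Here we ask: \emph{is there a direct reason why this auction beats VCG?}

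\subsection{Results}
Put $s=p\alpha+(1-2p)+p/\alpha$. We show ({\bf Theorem~\ref{thm:poa}}) that for every $\alpha\ge1$ and $p\in(0,\frac12]$, the PoA of $\Rand(\alpha,p)$ is at most
\[
\max\{\alpha,\ 1+1/s\}.
\]
For $p=\frac25$ and $1\le\alpha\le\frac{1+\sqrt{85}}6$ the maximum is $1+1/s$. This is the main theorem of~\cite{Meh22} (Theorem~1 there), with the same constant over its whole range. For $p=\frac12$ and $\alpha\simeq1.839$ the bound improves from $1.896$ to about $1.839$. Mehta's example shows that both values are exact ({\bf Theorem~\ref{thm:tight}}).

Independently of this, we reprove the impossibility result of~\cite{Meh22} for many bidders ({\bf Theorem~\ref{thm:many}}), using an instance with a single contested query.

\subsection{Related Work}
The closest work is~\cite{Meh22}, which is the source of the auction, the tight example and the impossibility theorem. The model is from~\cite{ABM19}, as is the technique of charging the optimum partly to value and partly to spend. Liaw, Mehta and Perlroth~\cite{LMP23} adapt Mehta's partition and duality argument to a non-truthful randomized first-price auction, with PoA at most $1.8$, and to its truthful version, with PoA about $1.9$. They also extend the impossibility result to non-truthful auctions. See~\cite{Survey24} for a survey. We know of no earlier proof of Mehta's theorem that avoids the partition, and of no earlier bound below $1.896$ for a truthful auction in this model.

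We view $\Rand(\alpha,p)$ as a second-price auction with a random bias. This view is not new: Mehta notes that his auction is one of the threshold auctions of Allouah and Besbes~\cite{AB20}, and a randomly biased comparison already appears in the scheduling mechanism of Nisan and Ronen~\cite{NR01}. What we add is the unequal treatment of the two bidders, which lets us argue about each draw of the bias separately.

The instance in Section~\ref{sec:many} is a reduced form of Mehta's. Deng et al.~\cite{DGJLM22} use a related instance, with $k$ bidders against one, to bound individual welfare.

\section{Preliminaries}

\subsection{Auto-bidding and the tCPA constraint}
We work in the model of~\cite{Meh22}. There are finitely many queries, each with one slot sold in its own auction. Bidder $i$ has value $v_{ij}\ge0$ for query $j$. Bids and prices are per impression, and we absorb the click-through rate and the bidder's target cost per acquisition (tCPA) into $v_{ij}$. Each bidder chooses one \emph{bid multiplier} $\mu_i\ge1$ and bids
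\[
b_{ij}=\mu_i v_{ij}\qquad\text{on every query } j.
\]
Let $V_i$ be the expected total value that bidder $i$ wins and $P_i$ its expected total spend. Its \emph{tCPA constraint} is $P_i\le V_i$.

\begin{definition}
Multipliers form a \emph{$(\Delta,\gamma)$-equilibrium} if every bidder satisfies $P_i\le(1+\gamma)V_i$, and no bidder can raise $V_i$ by more than $\Delta$ by changing its own multiplier while keeping this inequality. An \emph{equilibrium} is a $(0,0)$-equilibrium.
\end{definition}

The \emph{liquid welfare} is $\LW=\sum_iV_i$, and its optimum is $\OPT=\sum_j\max_iv_{ij}$. The \emph{price of anarchy} is the supremum of $\OPT/\LW$ over instances and their equilibria.

\subsection{The auction $\Rand(\alpha,p)$}
\label{sec:rand}
Fix $\alpha\ge1$ and $p\in(0,\frac12]$, and recall that $s=p\alpha+(1-2p)+p/\alpha$.

\begin{definition}[\cite{Meh22}]
\label{def:rand}
Let the two bids be $H\ge L$. If $H\ge\alpha L$, the high bidder wins and pays $sL$. Otherwise the high and low bidders win with probabilities $1-p$ and $p$, and their expected payments are $(p/\alpha+1-2p)L$ and $pH/\alpha$.
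\end{definition}

The auction can be run as follows. Draw a \emph{bias} $t$ equal to $\alpha$, $1$, $1/\alpha$ with probabilities $p$, $1-2p$, $p$, so that
\begin{equation}
\label{eq:t}
t\le\alpha\qquad\text{and}\qquad\E[t]=s\ge1 .
\end{equation}
\emph{Compare $b_1$ with $tb_2$. The larger wins, with ties going to the high bidder. If bidder 1 wins it pays $tb_2$, and if bidder 2 wins it pays $b_1/t$.}

This description holds whichever bidder is called 1, because exchanging the names replaces $t$ by $1/t$, which has the same distribution. To check it, we may therefore take $(b_1,b_2)=(H,L)$. If $H\ge\alpha L$, bidder 1 wins for every $t$, and otherwise it loses exactly when $t=\alpha$. The expected payments are then those of Definition~\ref{def:rand}.

\section{The price of anarchy for two bidders}

\subsection{Techniques and Intuition}
Suppose bidder 1 has the larger multiplier. Bidder 2 can then win only with the help of a high value or of the bias. So whenever it wins, its value is within a factor $\alpha$ of the best, and we have no need to look at its payment. Bidder 1 may win by sheer overbidding. But it then pays at least $t$ times the value it displaced, and $t$ has mean $s$, where the second-price auction has $t=1$. This is what turns $1+1$ into $1+1/s$.

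\subsection{Bounding the PoA}

\begin{theorem}
\label{thm:poa}
For two bidders, the PoA of $\Rand(\alpha,p)$ is at most $\max\{\alpha,1+1/s\}$. In particular, for $p=\frac25$ and $\alpha\in[1,\frac{1+\sqrt{85}}6]$ it is at most
\[
\frac{2\alpha+6+2/\alpha}{2\alpha+1+2/\alpha},
\]
which is approximately $1.896$ at $\alpha=\frac{1+\sqrt{85}}6$.
\end{theorem}

\begin{proof}
Take an equilibrium and name the bidders so that $\mu_1\ge\mu_2$. For a query with values $v_1,v_2$ and bids $b_1,b_2$, define the random charge
\[
c=\begin{cases}
v_1+tb_2/s&\text{if bidder 1 wins,}\\
\alpha v_2&\text{if bidder 2 wins.}
\end{cases}
\]
For every draw of $t$,
\begin{equation}
\label{eq:charge}
c\ge v_1\qquad\text{and}\qquad c\ge tv_2/s .
\end{equation}
If bidder 1 wins, this holds because $b_2\ge v_2$. If bidder 2 wins, then $\mu_1v_1\le t\mu_2v_2$, so $v_1\le tv_2$, and both inequalities follow from $c\ge tv_2$ and $s\ge1$.

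Since $\E[t]=s$, taking expectations in \eqref{eq:charge} gives $\E[c]\ge\max\{v_1,v_2\}$. Sum over the queries, recalling that $tb_2$ is what bidder 1 pays when it wins, and use $P_1\le V_1$:
\[
\OPT\ \le\ V_1+P_1/s+\alpha V_2\ \le\ (1+1/s)V_1+\alpha V_2\ \le\ \max\{\alpha,1+1/s\}\cdot\LW .
\]

For the second statement, $\alpha\le\frac{1+\sqrt{85}}6<\frac95$ gives $s\le\frac12(\alpha+1/\alpha)\le\frac54$. Hence the maximum is $1+1/s$, which is the stated fraction since $5s=2\alpha+1+2/\alpha$.
\end{proof}

\noindent{\bf A better choice of parameters.} For $p=\frac12$, the two terms of the maximum are equal when $\alpha^3=\alpha^2+\alpha+1$. Taking $\alpha$ to be the real root of this equation gives a PoA of at most $\alpha\simeq1.839$.

\medskip
\noindent{\bf What the proof uses.} Like the proof in~\cite{Meh22}, ours does not use the best-response condition. It does use that each of the two bidders has a single multiplier, which is part of the definition of equilibrium in Mehta's theorem. His argument needs only $b_{ij}\ge v_{ij}$, so in its range of parameters it also applies to non-uniform bids, which lie outside the model. Ours makes no claim about those.

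\subsection{A tight example}
We include the example of~\cite[Theorem~2]{Meh22}, since the bias makes it quick to check.

\begin{theorem}
\label{thm:tight}
The PoA of $\Rand(\alpha,p)$ is at least $1+1/s$. Hence Theorem~\ref{thm:poa} is tight whenever $\alpha\le1+1/s$.
\end{theorem}

\begin{proof}
Let $0<\epsilon\le1$. There are two queries, with values $(1,\epsilon)$ for bidder 1 and $(0,1/s)$ for bidder 2. Take $\mu_1=2\alpha/\epsilon$ and $\mu_2=1$. Bidder 1 wins both queries for every $t$, and its expected spend is $\E[t]/s=1\le1+\epsilon$. Bidder 2 always bids zero on the first query. Any win on the second would cost it $2\alpha/t\ge2>1/s$, so no deviation that gains value satisfies its constraint. This is therefore an equilibrium, with $\LW=1+\epsilon$ and $\OPT\ge1+1/s$. Let $\epsilon\to0$.
\end{proof}

\section{The impossibility result for many bidders}
\label{sec:many}

\subsection{Intuition}
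In the example above, one bidder uses a cheap query to pay for blocking another. Against a general auction we use $k$ blockers with equal bids. Anonymity splits the cost among them and leaves the blocked bidder only a small chance of winning cheaply. The instance in~\cite{Meh22} has $k$ contested queries with rotating bids. One is enough if the blocked bidder is simply allowed to play a near-best response.

\subsection{Auction properties}
As in~\cite{Meh22}, a bidder with value zero takes no part in a query, and the auction has the following properties.

It is \emph{anonymous}: permuting the bids permutes the winning probabilities. So each of $m$ equal bids wins with probability at most $1/m$.

It is \emph{truthful}: with the other bids fixed, the probability $x(b)$ of winning with bid $b$ is nondecreasing, and the expected payment is given by Myerson's formula~\cite{Mye81}, $\mathrm{cost}(b)=\int_0^b(x(b)-x(z))\,dz$. Consequently, for all $b,h\ge0$,
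\begin{equation}
\label{eq:cost}
h\,\bigl(x(b)-x(h)\bigr)\ \le\ \mathrm{cost}(b)\ \le\ b\,x(b).
\end{equation}

Finally, a lone bidder attains its largest winning probability $\pi$ at some finite bid $M$. By Myerson's formula, it pays at most $M$ at any higher bid.

\subsection{Proving the bound}

\begin{theorem}[{\cite[Theorem~5]{Meh22}}]
\label{thm:many}
Fix an auction as above, $\Delta>0$ and $\gamma\ge0$. As $k\to\infty$, there are instances with $k+1$ bidders that have a $(\Delta,\gamma)$-equilibrium with $\LW\le(\frac12+o(1))\,\OPT$.
\end{theorem}

\begin{proof}
If $\pi=0$, any instance with no contested query has zero welfare, so assume $\pi>0$. Fix $0<\epsilon<\min\{\Delta,1\}$, take $k$ large, and define $w$ and $v$ by
\[
(1+\gamma)\pi w=k+M,\qquad(1+\gamma)v=(1-k^{-1/2})\,k^2 .
\]
Bidders and queries are numbered $0,\dots,k$. Bidder $i\ge1$ has value $w$ for query $i$ and $\epsilon$ for query 0. Bidder 0 has value $v$ for query 0. All other values are zero.

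{\bf Bidders $i\ge1$.} Set $\mu_i=k^2/\epsilon$, so that bidder $i$ bids $k^2$ on query 0 and at least $M$ on query $i$. Whatever bidder 0 does, bidder $i$ wins query 0 with probability at most $1/k$. By \eqref{eq:cost},
\[
P_i\le k+M=(1+\gamma)\pi w\le(1+\gamma)V_i .
\]
It already wins query $i$ with the largest possible probability, so a deviation gains at most $\epsilon<\Delta$.

{\bf Bidder 0.} Call a multiplier feasible if it gives $P_0\le(1+\gamma)V_0$. The multiplier 1 is feasible by \eqref{eq:cost}, and $V_0$ is bounded. So we can choose a feasible $\mu_0$ whose value falls short of the supremum over feasible multipliers by less than $\Delta$. We now have a $(\Delta,\gamma)$-equilibrium.

{\bf Welfare.} Let $y$ be bidder 0's probability of winning query 0. A bid of $k^2$ would tie with all the others and win with probability at most $1/k$. So \eqref{eq:cost}, with $h=k^2$, gives
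\[
k^2(y-1/k)\ \le\ P_0\ \le\ (1+\gamma)vy\ =\ (1-k^{-1/2})\,k^2y ,
\]
that is, $y\le k^{-1/2}$. Thus $\LW\le k\pi w+k^{-1/2}v+\epsilon$, while $\OPT\ge kw+v\ge k\pi w+v$. Both $k\pi w$ and $v$ are $(1+o(1))\,k^2/(1+\gamma)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{DGJLM22}

\bibitem[A+24]{Survey24}
Gagan Aggarwal et al.
\newblock Auto-bidding and auctions in online advertising: A survey.
\newblock {\em ACM SIGecom Exchanges}, 22(1), 2024. arXiv:2408.07685.

\bibitem[AB20]{AB20}
Amine Allouah and Omar Besbes.
\newblock Prior-independent optimal auctions.
\newblock {\em Management Science}, 66(10):4417--4432, 2020.

\bibitem[ABM19]{ABM19}
Gagan Aggarwal, Ashwinkumar Badanidiyuru, and Aranyak Mehta.
\newblock Autobidding with constraints.
\newblock In {\em Web and Internet Economics (WINE)}, pages 17--30, 2019.

\bibitem[DGJLM22]{DGJLM22}
Yuan Deng, Negin Golrezaei, Patrick Jaillet, Jason Cheuk Nam Liang, and Vahab Mirrokni.
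\newblock Individual welfare guarantees in the autobidding world with machine-learned advice.
\newblock arXiv:2209.04748, 2022.

\bibitem[LMP23]{LMP23}
Christopher Liaw, Aranyak Mehta, and Andres Perlroth.
\newblock Efficiency of non-truthful auctions in auto-bidding: The power of randomization.
\newblock In {\em Proceedings of the ACM Web Conference}, 2023. arXiv:2207.03630.

\bibitem[Meh22]{Meh22}
Aranyak Mehta.
\newblock Auction design in an auto-bidding setting: Randomization improves efficiency beyond VCG.
\newblock In {\em Proceedings of the ACM Web Conference}, pages 173--181, 2022. arXiv:2204.10956.

\bibitem[Mye81]{Mye81}
Roger Myerson.
\newblock Optimal auction design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[NR01]{NR01}
Noam Nisan and Amir Ronen.
\newblock Algorithmic mechanism design.
\newblock {\em Games and Economic Behavior}, 35:166--196, 2001.

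\end{thebibliography}

\end{document}
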